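# Adaptive signal detection over ellipsoids: sharp error exponents at every radius and the exact second-order cost of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Nussbaum showed that the minimax type II error exponent for testing against a Sobolev ellipsoid can be attained without knowing its size, when the radius exceeds the separation rate by a subpolynomial factor. We prove this for every radius at which the minimax error tends to zero, using one test of finite-sample level α that knows neither the size nor the radius. To do so we determine the minimax exponent, nonasymptotically, for arbitrary compact ellipsoids. In the moderate deviation zone we then characterize all second-order terms attainable by adaptive tests. This answers negatively the question of Ji and Nussbaum on adaptive strong asymptotics. We also find the second-order cost of unknown smoothness.

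## 1. Introduction

We observe $Y_j=f_j+n^{-1/2}\xi_j$, $j\ge1$, with independent standard normal $\xi_j$. We test $f=0$ against
$$\sum_j j^{2\beta}f_j^2\le M,\qquad \sum_j f_j^2\ge\rho,\qquad\text{where }0<\rho<M. \tag{1}$$
Fix $\alpha\in(0,1)$ and let $\Phi(z_\alpha)=1-\alpha$. Let $\Psi(\phi)$ be the largest type II error of a test $\phi$ over the alternative, and let $\pi=\inf\{\Psi(\phi):E_0\phi\le\alpha\}$. Write
$$\rho=c_n n^{-4\beta/(4\beta+1)},\qquad \kappa=n\rho\,(\rho/M)^{1/(2\beta)},$$
$$A=A_0\,n\rho\,\kappa=A_0M^{-1/(2\beta)}c_n^{2+1/(2\beta)},\qquad A_0=\frac{2(2\beta+1)}{(4\beta+1)^{1+1/(2\beta)}}.$$
The *moderate zone* is the range $c_n\to\infty$, $\kappa\to0$, that is, $n^{-4\beta/(4\beta+1)}\ll\rho\ll n^{-2\beta/(2\beta+1)}$.

### Previous results

**Known parameters.** Ingster found the separation rate $c_n\asymp1$; see [8]. At this rate Ermakov [4] proved $\pi=\Phi(z_\alpha-\sqrt{A/2})+o(1)$. In [5] he proved $\log\pi\sim-A/4$ in the moderate zone, and the *strong asymptotics*
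$$\pi\sim\Phi\big(z_\alpha-\sqrt{A/2}\big)\qquad\text{when }\rho\ll n^{-3\beta/(3\beta+1)}. \tag{2}$$
For larger radii, [6] gives large deviation bounds for particular quadratic tests. Kim [11] determines the radius needed for arbitrary prescribed errors up to constant factors.

**Unknown $M$.** Ji and Nussbaum [9, 10] showed that sharp adaptation is impossible at the separation rate. Their main positive result [9, Theorem 2] assumes $c_n\to\infty$ and $c_n=o(n^K)$ for all $K>0$. It gives a test of asymptotic level $\alpha$, depending on $\beta$ and $\rho$, with $\log\Psi\sim-A/4$ for every $M$. They ask whether (2) has an adaptive analogue [9, Remark 1]. We quote their statements and numbering from the preprint [9].

**Unknown $\beta$.** Spokoiny [14] found the $\log\log n$ penalty. Ingster and Suslina [8, Chapter 7] obtained sharp asymptotics at the boundary $\sqrt{A/2}=\sqrt{2\log\log n}+O(1)$ for known $M$. The journal version [10] extends this to unknown $(\beta,M)$. These sharp results give the limit of the error at the boundary, rather than its rate of decay above it.

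### What is new

1. We find the minimax exponent for every compact ellipsoid, radius and noise level (Theorem 1). Its leading term in the moderate zone is Ermakov's.
2. One test attains this exponent for all $M$ and all radii with $c_n\to\infty$ (Theorem 2). Compared with [9, Theorem 2], there is no growth condition on $c_n$, the test does not use $\rho$, and the level and error bounds hold for finite $n$.
3. We give a necessary and sufficient condition for a second-order term to be attainable when $M$ is unknown (Theorem 3). In particular, (2) has no adaptive analogue, even for two values of $M$.
4. We find the second-order cost when $\beta$ or $\rho$ is also unknown (Theorem 4).

Theorems 1 and 2 cover all radii. The second-order results on adaptation are proved only for small $\kappa$. The level $\alpha$ is fixed throughout.

## 2. Results

Put $X_j=\sqrt n\,Y_j=\theta_j+\xi_j$, and let $P_\theta$ be the law of $X$. Consider the general alternative
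$$\Theta=\Big\{\theta:\ \sum a_j\theta_j^2\le R,\ \ \sum\theta_j^2\ge r\Big\},\qquad 0<a_1\le a_2\le\cdots\to\infty,\quad 0<r<R/a_1 .$$
The Sobolev case (1) is $a_j=j^{2\beta}$, $R=nM$, $r=n\rho$.

Let $h(w)=\frac{w}{1-w}+\log(1-w)$ on $[0,1)$, with $h=0$ on $(-\infty,0)$ and $h=\infty$ on $[1,\infty)$. Define
$$I=\frac12\max_{\lambda,\mu\ge0}\Big\{\lambda r-\mu R-\sum_j h(\lambda-\mu a_j)\Big\}. \tag{3}$$
The maximizer $(\lambda,\mu)$ exists and is unique (Lemma 1). At the maximizer set
$$w_j=(\lambda-\mu a_j)_+,\qquad s_j=\frac{w_j}{1-w_j},\qquad v_j=s_j+s_j^2,$$
$$\sigma^2=\frac12\sum s_j^2,\qquad T=\frac1{2\sigma}\sum s_j(X_j^2-1).$$
The sequence $s$ is nonincreasing and finitely supported. Under $P_0$, $T$ has mean 0 and variance 1. We will see that $\sigma^2/2\le I\le\sigma^2$, and that $\sigma\sim\sqrt{A/2}$ in the moderate zone.

**Theorem 1 (the minimax exponent).**

(a) There is a constant $C_\alpha$, depending only on $\alpha$, such that for every $\Theta$ as above
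$$|\log\pi+I|\le C_\alpha(1+\sqrt I).$$

(b) Along any sequence of problems with $\sigma\to\infty$ and $s_1/\sigma\to0$,
$$\log\pi=-I+(z_\alpha+o(1))\,\sigma .$$

(c) In the Sobolev case, fix $\beta,M$ and let $\rho=\rho_n\in(0,M)$ be arbitrary. Then $I\to\infty$ if and only if $c_n\to\infty$. Moreover $I\sim n\rho\,G_\beta(\kappa)$, where
$$G_\beta(\kappa)=\frac12\sup_{0<\lambda<1,\ y>0}\Big\{\lambda(1-y^{-2\beta})-\frac y\kappa\int_0^1h\big(\lambda(1-x^{2\beta})\big)\,dx\Big\}.$$
We have $G_\beta(\kappa)\sim A_0\kappa/4$ as $\kappa\to0$, and $G_\beta(\kappa)\to1/2$ as $\kappa\to\infty$.

The remaining theorems concern the Sobolev case. Let $\mathcal K\subset(0,\infty)^2$ be a compact set of pairs $(\beta,M)$. Call a triple $(\beta,M,\rho)$ *regular* if $s_1\le1$. By Lemma 5, this holds whenever $\kappa$ is below a positive constant depending on $\mathcal K$.

Fix $\beta_0>0$ and put
$$S_k=\sum_{j\le k}(X_j^2-1),\qquad i_0=\Big\lfloor\frac{2\log_2n}{4\beta_0+1}\Big\rfloor,\qquad x_i=\log\frac3\alpha+2\log(1+|i-i_0|).$$
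Let $\phi_n^*$ reject if and only if
$$\max_{k\le2^i}S_k>2\sqrt{2^ix_i}+2x_i\quad\text{for some integer }i\ge0. \tag{4}$$
Tests of this multiple chi-square type are classical [1, 7, 14], as are scale-dependent thresholds [3]. The new point is that (4) attains the sharp constant, although it uses no optimal weights and no estimate of $M$.

**Theorem 2 (adaptation at every radius).** For every $n$, $E_0\phi_n^*\le\alpha$. There is $C=C(\alpha,\beta_0,\mathcal K)$ such that, for all $n\ge3$, $(\beta,M)\in\mathcal K$ and $\rho\in(0,M)$ with $\sigma\ge1$,
$$\log\Psi(\phi_n^*)\le-I+C\sigma\Big(\log(2\sigma)+\mathbf 1_{\{\beta\ne\beta_0\}}\sqrt{\log\log n}\Big).$$
For regular triples, $\log(2\sigma)$ can be replaced by $\sqrt{\log\log(3\sigma)}$.

Consequently $\log\Psi(\phi_n^*)\sim\log\pi$ for $\beta=\beta_0$, every $M>0$, and every sequence $\rho_n<M$ with $c_n\to\infty$. The same holds for every other $\beta>0$ if $A/\log\log n\to\infty$.

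For the second-order theory, let $Z(M)$, $M>0$, be the Wiener integral $\int_0^\infty(1-t^{2\beta}/M)_+\,dW(t)$ normalized to variance 1. This Gaussian process has continuous paths, and direct integration gives
$$\operatorname{Cov}(Z(M),Z(M'))=x^{1/(4\beta)}\,\frac{4\beta+1-x}{4\beta},\qquad x=M/M'\le1. \tag{5}$$
The same correlation appears in [9, Lemma 4].

**Theorem 3 (the exact cost of unknown $M$).** Fix $\beta$ and a sequence $\rho_n$ in the moderate zone. Let $\mathcal M\subset(0,\infty)$ and $u:\mathcal M\to\mathbb R$ be arbitrary. The following are equivalent.

(i) There are tests $\phi_n$ with $E_0\phi_n\le\alpha+o(1)$ such that, for every $M\in\mathcal M$,
$$\limsup_n\frac1\sigma\log\frac{\Psi(\phi_n)}{\pi}\le u(M)-z_\alpha .$$

(ii) $P\big(Z(M)\le u(M)\text{ for all }M\in\mathcal M\big)\ge1-\alpha$.

When (ii) holds, the bound in (i) can be achieved uniformly on $\mathcal M\cap[1/k,k]$ for every $k$.

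**Corollary 1.** In Theorem 3, let $\mathcal M$ be compact with at least two points, and let $q$ be the $(1-\alpha)$-quantile of $\max_{\mathcal M}Z$. Then $q>z_\alpha$, and every sequence of tests of asymptotic level $\alpha$ satisfies
$$\liminf_n\ \sup_{M\in\mathcal M}\ \frac1\sigma\log\frac{\Psi(\phi_n)}\pi\ \ge\ q-z_\alpha .$$
Some sequence attains this value as a limit.

Thus adaptation multiplies the minimax error by $\exp\{(q-z_\alpha+o(1))\sqrt{A/2}\}$, which tends to infinity. The answer to the question in [9, Remark 1] is therefore no.

**Theorem 4 (larger families).** Let $\mathcal F_n$ be a set of regular triples with $(\beta,M)\in\mathcal K$. Call $\lfloor(2\beta)^{-1}\log_2(1/\rho)\rfloor$ the *octave* of a triple, and let $K_n$ be the number of octaves occurring in $\mathcal F_n$. Suppose that $K_n\to\infty$, that $\ell_n=\sqrt{2\log K_n}+o(1)$, and that $\sigma\ge\ell_n$ on $\mathcal F_n$. Then
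$$\inf_{E_0\phi\le\alpha}\ \sup_{\mathcal F_n}\ \frac{\log\Psi(\phi)+I-\ell_n\sigma+\ell_n^2/2}{\sigma}\longrightarrow0 .$$

When $\sigma=n^{o(1)}$, Lemma 5 shows that this optimal adaptive bound reads
$$\log\Psi=-\tfrac12\big(\sqrt{A/2}-\ell_n\big)^2+o(\sqrt A).$$
There are two natural examples.

- **Unknown smoothness.** Fix $M$ and $0<\beta_1<\beta_2$, and take
$$\beta\in[\beta_1,\beta_2],\qquad\rho=(d_n/n)^{4\beta/(4\beta+1)},\qquad 1\ll d_n\ll n^{1/(4\beta_2+2)}. \tag{6}$$
Here $\kappa\to0$, $\sigma\asymp d_n$ and $K_n\asymp\log n$. The theorem applies with $\ell_n=\sqrt{2\log\log n}$ when $\sigma\ge\ell_n$. The same $\ell_n$ serves for the family of *all* regular triples over $\mathcal K$ with $\sigma\ge\ell_n$.

- **Unknown radius.** Fix $\beta,M$, take $c_n$ in the moderate zone, and let $\rho\,n^{4\beta/(4\beta+1)}$ range over $[\sqrt{c_n},c_n]$. Then $K_n\asymp\log c_n$ and $\ell_n\sim\sqrt{2\log\log\sigma}$. So the remainder $\sigma\sqrt{\log\log(3\sigma)}$ in Theorem 2 has optimal order.

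**Corollary 2.** For the family (6), there are level-$\alpha$ tests with $\log\Psi\sim\log\pi$ uniformly in $\beta$ if and only if $d_n^2/\log\log n\to\infty$.

## 3. The basic inequalities

In this section $\Theta$ is general. Write $H(s)=s-\log(1+s)$, so that $h(w_j)=H(s_j)$.

**Lemma 1.** The maximizer in (3) exists, is unique, and has $\lambda,\mu>0$. Moreover
$$\sum v_j=r,\qquad\sum a_jv_j=R,\qquad\lambda r-\mu R=2\sigma^2,\qquad I=\sigma^2-\tfrac12\sum H(s_j), \tag{7}$$
$$\sigma^2/2\le I\le\min\{\sigma^2,\ \sigma^2/2+s_1\sigma^2/3\}. \tag{8}$$

*Proof.* The function $F$ in braces in (3) is concave and upper semicontinuous. If $F\ge0$, then $\lambda<1+\mu a_1$, and hence $0\le\lambda r-\mu R\le r-\mu(R-a_1r)$. So $\{F\ge0\}$ is compact and the maximum is attained.

The maximum is positive, because $F(2\varepsilon R/r,\varepsilon)=\varepsilon R-O(\varepsilon^2)$. Since $F\le0$ on both axes, a maximizer has $\lambda,\mu>0$.

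Near a maximizer, the sum in (3) has finitely many nonzero terms, and $h'(w)=w_+/(1-w)^2$. Since $h'(\lambda-\mu a_j)=v_j$, stationarity gives the first two identities. Then $\lambda r-\mu R=\sum w_jv_j=\sum s_j^2$, which gives the other two.

As $R>a_1r$, at least two distinct values $a_j$ have $w_j>0$. So $F$ is strictly concave near the maximizer, which proves uniqueness. Finally, (8) follows from $\max(0,s^2/2-s^3/3)\le H(s)\le s^2/2$. ∎

**Lemma 2 (upper bound).** If $\phi=1$ on $\{T>u\}$, then $\log\Psi(\phi)\le-I+u\sigma$. If also $u\ge0$, then $\log\Psi(\phi)\le-\frac12(\sigma-u)_+^2$.

*Proof.* For $\theta\in\Theta$ we have $\sum w_j\theta_j^2\ge\lambda r-\mu R=2\sigma^2$. For $0\le\tau\le1$ we have $\tau s_j/(1+\tau s_j)\ge\tau w_j$. Therefore
$$\log E_\theta e^{-\tau\sigma T}=\frac12\sum H(\tau s_j)-\frac12\sum\frac{\tau s_j}{1+\tau s_j}\theta_j^2\le\frac12\sum H(\tau s_j)-\tau\sigma^2 .$$
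Markov's inequality with $\tau=1$ gives the first bound. For the second, take $\tau=(1-u/\sigma)_+$ and use $H(x)\le x^2/2$. ∎

The converse needs a prior supported exactly on $\Theta$. Gaussian vectors are known to solve suitable systems of quadratic equations approximately [2]. We need an exact solution within a distance that does not depend on the dimension or the coefficients.

**Lemma 3 (Gaussian rounding).** Let $V\subset\mathbb R^D$ be a subspace of dimension $m\ge1$, and let $g$ be standard normal in $\mathbb R^D$. There is a measurable $\gamma=\gamma(g)\in\mathbb R^D$ such that almost surely
$$\sum_j c_j(\gamma_j^2-1)=0\quad\text{for all }c\in V, \tag{9}$$
and $E\|\gamma-g\|^2\le2m$.

*Proof.* Assume all $g_j\ne0$. Minimize
$$J(b)=\sum_j\Big(\frac{g_j^2}{1+b_j}+b_j\Big)\quad\text{over }\{b\in V:\ b_j>-1\text{ for all }j\}.$$
Each summand is strictly convex, is at least $-1$, and tends to infinity at both ends of $(-1,\infty)$. So there is a unique minimizer $b=b(g)$. It is smooth in $g$ by the implicit function theorem. Set $\gamma_j=g_j/(1+b_j)$. Stationarity is exactly (9).

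Taking $c=b$ in (9), and using $g_j-\gamma_j=b_j\gamma_j$, gives
$$\|g-\gamma\|^2=\|g\|^2-\sum g_j\gamma_j-\sum b_j. \tag{10}$$
The right side is at most $\|g\|^2+D$. Hence $\gamma$ is square integrable, and all terms in (10) are integrable.

Let $B$ be a $D\times m$ matrix whose columns span $V$, with rows $B_j^\top$. Put $d_j=g_j^2/(1+b_j)^3$ and $\Gamma=\sum d_jB_jB_j^\top$. Differentiating $\sum_iB_i\big(g_i^2/(1+b_i)^2-1\big)=0$ with respect to $g_j$ gives
$$\frac{\partial b_j}{\partial g_j}=\frac{g_j\,B_j^\top\Gamma^{-1}B_j}{(1+b_j)^2},\qquad\text{so}\qquad\frac{\partial\gamma_j}{\partial g_j}=\frac{1-q_j}{1+b_j},\quad q_j=d_jB_j^\top\Gamma^{-1}B_j .$$
The $q_j$ are the diagonal entries of an orthogonal projection of rank $m$. Thus $0\le q_j\le1$ and $\sum q_j=m$.

With the other coordinates fixed, $\gamma_j$ is an odd function of $g_j$, positive and nondecreasing on $(0,\infty)$. Hence $\gamma_j(x)\ge\int_0^x\partial_j\gamma_j$ for $x>0$. The standard normal density $\varphi$ satisfies $\int_y^\infty x\varphi(x)\,dx=\varphi(y)$, so Tonelli's theorem gives $E[g_j\gamma_j]\ge E[\partial_j\gamma_j]$. Substituting into (10),
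$$E\|g-\gamma\|^2\le E\sum_j\Big(1-b_j-\frac{1-q_j}{1+b_j}\Big)=E\sum_j\frac{q_j-b_j^2}{1+b_j}\le E\sum_jq_j(1-b_j)\le2m.$$
The last two steps use $b_j^2\ge q_jb_j^2$ and $b_j>-1$. ∎

The next lemma says that a test with small worst-case error must reject on nearly all of $\{T>t\}$. All our lower bounds follow from it. The proof changes measure to an auxiliary channel, in the spirit of Stein's lemma and Haroutunian's sphere-packing argument.

**Lemma 4 (converse).** For every possibly randomized test $\phi$, every $t\in\mathbb R$ and every $\Delta>0$,
$$E_0\big[(1-\phi)\mathbf 1_{\{T>t\}}\big]\le\Psi(\phi)\,e^{I-t\sigma+\Delta}+\frac{2(s_1+\sqrt{s_1})}{\Delta}. \tag{11}$$

*Proof.* Let $\{1,\dots,D\}$ be the support of $s$. All sums below run over this set. Apply Lemma 3 to the two-dimensional space $V$ spanned by $(v_j)$ and $(a_jv_j)$. This space contains $s$, because $s_j=(1-w_j)v_j=(1-\lambda)v_j+\mu a_jv_j$.

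Put $\theta_j=\sqrt{v_j}\,\gamma_j$ for $j\le D$, and $\theta_j=0$ otherwise. By (7) and (9), $\theta\in\Theta$ almost surely. The vector $\delta=\gamma-g$ satisfies $E\|\delta\|^2\le4$.

Let $\zeta$ be a standard normal sequence independent of $g$. Set
$$X_j=\sqrt{w_j}\,g_j+\sqrt{1-w_j}\,\zeta_j\quad(j\le D),\qquad X_j=\zeta_j\quad(j>D).$$
Then $X$ has law $P_0$. Let $Q_g$ be its conditional law given $g$. For $j\le D$,
$$\zeta_j^2=(1+s_j)X_j^2-2\sqrt{v_j}\,g_jX_j+s_jg_j^2,\qquad\sqrt{v_j}\,X_j=s_jg_j+\sqrt{s_j}\,\zeta_j.$$
Using these two identities in turn,
$$\begin{aligned}
\log\frac{dP_\theta}{dQ_g}(X)&=\tfrac12\sum\big[\zeta_j^2-(X_j-\theta_j)^2-\log(1+s_j)\big]\\
&=\tfrac12\sum\big[s_jX_j^2+2\sqrt{v_j}\,\delta_jX_j+s_jg_j^2-v_j\gamma_j^2-\log(1+s_j)\big]\\
&=\tfrac12\sum\big[s_jX_j^2+(s_j-v_j)\gamma_j^2-\log(1+s_j)\big]+\mathcal E,
\end{aligned}$$
where $\mathcal E=\sum\sqrt{s_j}\,\delta_j\zeta_j-\frac12\sum s_j\delta_j^2$.

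Since $s-v\in V$, (9) gives $\sum(s_j-v_j)\gamma_j^2=-\sum s_j^2$. By (7) we obtain the exact identity
$$\log\frac{dP_\theta}{dQ_g}(X)=\sigma T-I+\mathcal E .$$
As $\delta$ and $\zeta$ are independent, $E|\mathcal E|\le2\sqrt{s_1}+2s_1$. So $P(\mathcal E<-\Delta)$ is at most the last term of (11).

On the event $\{T>t,\ \mathcal E\ge-\Delta\}$ we have $1\le e^{I-t\sigma+\Delta}\,dP_\theta/dQ_g$. Finally,
$$E\Big[(1-\phi(X))\frac{dP_\theta}{dQ_g}(X)\ \Big|\ g\Big]=E_\theta(1-\phi)\le\Psi(\phi).$$
This proves (11). ∎

**Proof of Theorem 1(a).** By Chebyshev's inequality, the test $\mathbf 1\{T>\alpha^{-1/2}\}$ has level $\alpha$. Lemma 2 gives $\log\pi\le-I+\alpha^{-1/2}\sigma$.

For the converse, put $\varepsilon=(1-\alpha)/3$, $t=-\varepsilon^{-1/2}$ and $\Delta=2(s_1+\sqrt{s_1})/\varepsilon$. For a level-$\alpha$ test, the left side of (11) is at least $2\varepsilon$. Hence $\pi\ge\varepsilon e^{-I+t\sigma-\Delta}$. Now use $s_1\le\sqrt2\,\sigma$ and $\sigma\le\sqrt{2I}$. ∎

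**Proof of Theorem 1(b).** By Lyapunov's theorem, $T$ is asymptotically standard normal under $P_0$. Fix $\varepsilon>0$. The test $\mathbf 1\{T>z_\alpha+\varepsilon\}$ eventually has level $\alpha$, so $\log\pi\le-I+(z_\alpha+\varepsilon)\sigma$.

Next use (11) with $t=z_\alpha-\varepsilon$ and $\Delta=\varepsilon\sigma$. The left side is at least $P_0(T>t)-\alpha$, which has a positive limit. The last term tends to zero. Hence $\log\pi\ge-I+(z_\alpha-2\varepsilon)\sigma-O(1)$. ∎

## 4. The Sobolev case

Put $p=2\beta$ and $N=(\lambda/\mu)^{1/p}$. Then $w_j=\lambda\omega_j$ with $\omega_j=(1-(j/N)^p)_+$. From now on, positive constants $c,C$ and those in $\asymp$ and $O(\cdot)$ are uniform in $n$, $\rho$ and $(\beta,M)\in\mathcal K$.

**Lemma 5.** We always have $N>2$, $N\ge(M/\rho)^{1/p}$ and $\lambda r\le C\sigma^2$.

(a) For a regular triple,
$$N\asymp\rho^{-1/p}\asymp(n/\sigma)^{2/(2p+1)},\qquad s_1\asymp\lambda\asymp\kappa\asymp\sigma/\sqrt N,\qquad\sigma^2\asymp A,\qquad n\le CN^{p+1}.$$

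(b) For any other triple, $\kappa\ge c$, $N\le Cn$, $A\ge c\sigma^2$ and $n\le C\sigma^{2p+2}$.

(c) As $\kappa\to0$, we have $N\to\infty$, and each of the ratios
$$\frac{\rho N^p}{(2p+1)M},\qquad\frac{2\sigma^2}A,\qquad\frac{4I}A$$
equals $1+O(\kappa+1/N)$.

*Proof.* By (7), the number $M/\rho>1$ is a weighted mean of the numbers $j^p$ with $j<N$. This gives both lower bounds on $N$. Since $\omega_j\ge1-2^{-p}$ for $j\le N/2$,
$$w_1\asymp\lambda,\qquad\sum\omega_j\asymp\sum\omega_j^2\asymp N^{-p}\sum j^p\omega_j\asymp N. \tag{12}$$

(a) Here $w_j\le1/2$, so $w_j\le s_j\le v_j\le4w_j$ and $\lambda\le C$. By (7) and (12),
$$n\rho\asymp\lambda N,\qquad n\asymp\lambda N^{p+1},\qquad\sigma^2\asymp\lambda^2N.$$
These relations give (a), and also $\lambda r\asymp\sigma^2$.

(b) Here $1/2<w_1<1$, so $\lambda\asymp1$. From $v_j\ge s_j\ge w_j$ we get
$$n\rho\ge cN,\qquad n\ge cN^{p+1},\qquad\sigma^2\ge cN.$$
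The first inequality and $N\ge(M/\rho)^{1/p}$ give $\kappa\ge c$. The second gives $N\le Cn$. By the third,
$$2\sigma^2\le r=\sum(s_j+s_j^2)\le N+4\sigma^2\le C\sigma^2.$$
Hence $\lambda r\le C\sigma^2$, $A=A_0r\kappa\ge c\sigma^2$ and $nM\le N^pr\le C\sigma^{2p+2}$.

(c) If $\kappa\to0$, then $\rho\to0$ and the triple is eventually regular. Both $s_j$ and $v_j$ equal $\lambda\omega_j(1+O(\kappa))$. Riemann sums of a function of bounded variation have error $O(1/N)$. So, up to factors $1+O(\kappa+1/N)$,
$$n\rho=\frac{p\,\lambda N}{p+1},\qquad nM=\frac{p\,\lambda N^{p+1}}{(p+1)(2p+1)},\qquad2\sigma^2=\frac{2p^2\lambda^2N}{(p+1)(2p+1)}.$$
Solving gives the first two ratios, and (8) gives the third. ∎

**Proof of Theorem 1(c).** The first assertion follows from (8) and Lemma 5(a),(b).

The substitution $\mu'=\lambda'\rho/(My^p)$ shows that
$$2rG_\beta(\kappa)=\sup_{0<\lambda'<1,\ \mu'>0}\Big\{\lambda'r-\mu'R-\int_0^\infty h(\lambda'-\mu'x^p)\,dx\Big\}.$$
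The integrand is nonincreasing in $x$, so the integral dominates the corresponding sum in (3). Thus $rG_\beta(\kappa)\le I\le\sigma^2\le r/2$. Taking $\lambda$ near 1 and $y$ large in the definition of $G_\beta$ now shows that $G_\beta(\kappa)\to1/2$ as $\kappa\to\infty$. This proves $I\sim rG_\beta(\kappa)$ when $\rho_n$ stays bounded away from zero.

By passing to subsequences, it remains to treat $\rho_n\to0$. Then $N\to\infty$, and
$$\eta:=\max_{0\le x\le1}\big[(x+1/N)^p-x^p\big]\to0,\qquad\eta\ge N^{-p}.$$
Put $\lambda'=\lambda(1-\eta)$. Eventually $0<\lambda'\le w_1<1$. For $0\le x\le N$ we have $\lambda-\mu\lceil x\rceil^p\ge\lambda'-\mu x^p$, so
$$\sum_jh(\lambda-\mu j^p)\ge\int_0^\infty h(\lambda'-\mu x^p)\,dx.$$
Therefore $2I\le2rG_\beta(\kappa)+\eta\lambda r\le2rG_\beta(\kappa)+C\eta I$, which gives $I\sim rG_\beta(\kappa)$.

Every positive sequence $\kappa_n\to0$ arises from some radii. Comparison with Lemma 5(c) thus gives $G_\beta(\kappa)\sim A_0\kappa/4$. ∎

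## 5. Proof of Theorem 2

We use a maximal form of the Laurent–Massart inequality [12]: for $D\ge1$, $x>0$ and either sign,
$$P_0\Big(\max_{k\le D}(\pm S_k)>2\sqrt{Dx}+2x\Big)\le e^{-x}. \tag{13}$$
Indeed, $\log Ee^{\pm t(\xi_1^2-1)}\le t^2/(1-2t)$ for $0<t<1/2$. Apply Doob's inequality to the submartingale $e^{\pm tS_k}$ with $t=\sqrt x/(\sqrt D+2\sqrt x)$.

By (13), $E_0\phi_n^*\le\sum_ie^{-x_i}\le\frac\alpha3\sum_{i\in\mathbb Z}(1+|i|)^{-2}<\alpha$.

Summation by parts gives
$$2\sigma T=\sum_{k<N}(s_k-s_{k+1})S_k, \tag{14}$$
with nonnegative coefficients whose sum is $s_1$. By Lemma 2, it suffices to bound $T$ on the event that $\phi_n^*$ accepts. Let $i=\lceil\log_2N\rceil$.

*Regular triples.* Lemma 5(a) gives $\log_2N=\frac2{4\beta+1}\log_2(n/\sigma)+O(1)$. Hence
$$x_i\le C\big(\log\log(3\sigma)+\mathbf 1_{\{\beta\ne\beta_0\}}\log\log n\big).$$
Also $x_i\le CN$, since $\sigma^2\le N$ and $n\le CN^{p+1}$. On acceptance, (14) gives
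$$T\le C\,\frac{s_1\sqrt{Nx_i}}\sigma\le C\sqrt{x_i}.$$
This is the claimed bound.

*Other triples.* Since $N\le Cn$, we have $\bar x:=\max_{0\le i'\le i}x_{i'}\le C\log\log n$. On acceptance, $S_k\le2\sqrt{2k\bar x}+2\bar x$ for all $k<N$. By Cauchy–Schwarz,
$$\sum_k(s_k-s_{k+1})\sqrt k\le\sum_{k<N}\frac{s_k}{\sqrt k}\le\sigma\sqrt{2(1+\log N)}.$$
Together with $s_1\le\sqrt2\,\sigma$, this gives
$$T\le2\sqrt{\bar x(1+\log N)}+\sqrt2\,\bar x\le C\log n\le C\log(2\sigma).$$
The last step uses Lemma 5(b).

The final assertions of the theorem follow from these bounds, Theorem 1(a), (8) and Lemma 5. ∎

## 6. Proof of Theorem 3

Fix a compact box $\mathcal B=[0,2/3]\times[p_1,p_2]\times[y_1,y_2]$ with $p_1,y_1>0$. For $\vartheta=(\lambda,p,y)\in\mathcal B$ and $L\ge2/y_1$, put
$$\omega(x)=(1-(x/y)^p)_+,\qquad\psi_\vartheta=\frac{\omega}{1-\lambda\omega},\qquad T_L(\vartheta)=\frac{\sum_j\psi_\vartheta(j/L)(X_j^2-1)}{\big(2\sum_j\psi_\vartheta(j/L)^2\big)^{1/2}}.$$
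The statistic of a Sobolev triple is $T=T_L(\lambda,p,N/L)$, whenever this parameter lies in $\mathcal B$.

**Lemma 6.** Let $W_L=L^{-1/2}\max_{k\le y_2L}|S_k|$. With constants depending only on $\mathcal B$:

(a) $|T_L(\vartheta)-T_L(\tilde\vartheta)|\le C|\vartheta-\tilde\vartheta|\,W_L$.

(b) $P_0(W_L>C\sqrt x)\le2e^{-x}$ for $0<x\le L$.

(c) $\sup_t|P_0(T_L(\vartheta)\le t)-\Phi(t)|\le CL^{-1/2}$.

*Proof.* The derivative $\omega'(x)=-py^{-p}x^{p-1}\mathbf 1_{\{x<y\}}$ is a Lipschitz function of $(p,y)$ with values in $L^1(0,\infty)$. Hence $\omega$ is Lipschitz in these parameters in the supremum norm. Since $\psi_\vartheta'=\omega'/(1-\lambda\omega)^2$ and $1-\lambda\omega\ge1/3$,
$$\|\psi_\vartheta-\psi_{\tilde\vartheta}\|_\infty\le\int_0^\infty|\psi'_\vartheta-\psi'_{\tilde\vartheta}|\le C|\vartheta-\tilde\vartheta|.$$
By summation by parts, the numerator of $T_L$ is bounded by $C\sqrt L\,W_L$ and has Lipschitz constant at most $C\sqrt L\,W_L$. The denominator is of order $\sqrt L$ and has Lipschitz constant at most $C\sqrt L$. This proves (a).

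Part (b) follows from (13). Part (c) is the Berry–Esseen theorem, since the normalized weights are $O(L^{-1/2})$. ∎

Write $T_{n,M}$ for the statistic of the triple $(\beta,M,\rho_n)$, and take $L=((2p+1)/\rho_n)^{1/p}$. By Lemma 5, uniformly for $M$ in a compact interval,
$$\lambda\to0,\qquad N/L\to M^{1/p},\qquad\sigma\to\infty,\qquad s_1\to0 .$$
Let $Z_n(M)=T_L(0,p,M^{1/p})$. By Lemma 6(a),(b), $\sup_M|T_{n,M}-Z_n(M)|\to0$ in $P_0$-probability on compact intervals.

The finite-dimensional laws of $Z_n$ converge to those of $Z$, by Lyapunov's theorem and Riemann sums. The Lipschitz constants of $Z_n$ on compact intervals are tight, by Lemma 6. Therefore
$$Z_n\Rightarrow Z\quad\text{in }C[1/k,k]\text{ for every }k. \tag{15}$$

Put $U_n(M)=(\log\Psi(\phi_n)+I)/\sigma$. Theorem 1(b) gives
$$\sigma^{-1}\log(\Psi(\phi_n)/\pi)=U_n(M)-z_\alpha+o(1),$$
uniformly on compact intervals. So the inequality in (i) is equivalent to $\limsup_nU_n(M)\le u(M)$.

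**(ii) implies (i).** Let $\mathcal M_k=\mathcal M\cap[1/k,k]$. Let $\phi_{n,k}$ reject if $T_{n,M}>u(M)+2/k$ for some $M\in\mathcal M_k$.

The set $\{z:\sup_{\mathcal M_k}(z-u)<1/k\}$ is open in $C[1/k,k]$. By (ii), it contains $Z$ with probability at least $1-\alpha$. By (15) and the portmanteau theorem, $\limsup_nE_0\phi_{n,k}\le\alpha$.

Choose $k_n\to\infty$ so slowly that $\rho_n<1/k_n$ and $\phi_n=\phi_{n,k_n}$ has level $\alpha+o(1)$. Lemma 2 gives $U_n(M)\le u(M)+2/k_n$ on $\mathcal M_{k_n}$. This proves (i), with the stated uniformity.

**(i) implies (ii).** Fix a finite set $F\subset\mathcal M$ and $\varepsilon>0$. For $M\in F$, apply (11) with $t=u(M)+3\varepsilon$ and $\Delta=\varepsilon\sigma$. Eventually $U_n(M)\le u(M)+\varepsilon$, and then
$$E_0\big[(1-\phi_n)\mathbf 1\{T_{n,M}>u(M)+3\varepsilon\}\big]\le e^{-\varepsilon\sigma}+o(1)\to0.$$
Summing over $F$,
$$1-\alpha-o(1)\le E_0(1-\phi_n)\le P_0\big(T_{n,M}\le u(M)+3\varepsilon\text{ for all }M\in F\big)+o(1).$$
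Let $n\to\infty$ and then $\varepsilon\downarrow0$. We obtain $P(Z\le u\text{ on }F)\ge1-\alpha$.

Choose a countable set $\mathcal M^*\subset\mathcal M$ such that $\{(M,u(M)):M\in\mathcal M^*\}$ is dense in the graph of $u$. Letting $F\uparrow\mathcal M^*$ gives $P(Z\le u\text{ on }\mathcal M^*)\ge1-\alpha$. By continuity of $Z$, this is (ii). ∎

**Proof of Corollary 1.** By (5), two distinct points of $\mathcal M$ give a nondegenerate bivariate normal vector. So $P(\max_{\mathcal M}Z\le z_\alpha)<1-\alpha$, and $q>z_\alpha$.

A constant function $u$ satisfies (ii) exactly when $u\ge q$. The proof of Theorem 3 applies along any subsequence, which gives the lower bound. The choice $u\equiv q$ attains it. ∎

*Remark.* The cost is easy to bound. By (5), $t\mapsto Z(e^t)$ is stationary with second spectral moment $\nu=(4\beta+1)/(4\beta)^2$. Rice's formula [13, Chapter 7] states that the mean number of upcrossings of a level $x$ per unit time is $\sqrt\nu\,e^{-x^2/2}/(2\pi)$, where $\pi$ is here the circle constant. For $\mathcal M=[M_1,M_2]$ it follows that
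$$\alpha\le1-\Phi(q)+\frac{\sqrt\nu}{2\pi}\,\log\frac{M_2}{M_1}\;e^{-q^2/2}.$$
For $\alpha=0.05$, $\beta=1$ and $M_2/M_1=100$, this gives $q\le2.21$, compared with $z_\alpha\approx1.645$.

## 7. Proof of Theorem 4

Write $K=K_n$ and $\ell=\ell_n$, so that $K=e^{\ell^2/2+o(\ell)}$. For large $n$ we have $\sigma\ge1$ on $\mathcal F_n$. Lemma 5(a) then gives $n^c\le N\le Cn^2$, and $N\asymp2^i$ for a triple of octave $i$. In particular $K=O(\log n)$.

Also $\lambda=w_1/(1-N^{-p})\le2/3$ for large $n$. So every statistic of octave $i$ has the form $T_{2^i}(\vartheta)$, with $\vartheta$ in one fixed box $\mathcal B$. Fix $\varepsilon>0$.

**Upper bound.** Let $\phi$ reject when $\sup_{\mathcal F_n}T>\ell+\varepsilon$. Take an $\ell^{-2}$-net of $\mathcal B$ with $O(\ell^6)$ points.

By Lemma 6(b), outside an event of probability $2Ke^{-\ell^2}$, we have $W_{2^i}\le C\ell$ for all $K$ octaves. In that case, by Lemma 6(a), each statistic is within $C/\ell$ of its value at a net point. Lemma 6(c) now gives
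$$E_0\phi\le2Ke^{-\ell^2}+CK\ell^6\big(1-\Phi(\ell+\varepsilon/2)+n^{-c}\big)\to0 .$$

If $\sigma\ge\ell^3$, then $\ell^2=o(\sigma)$, and the first bound of Lemma 2 gives
$$\log\Psi(\phi)+I\le\ell\sigma-\ell^2/2+(\varepsilon+o(1))\sigma. \tag{16}$$
If $\ell\le\sigma\le\ell^3$, then (8) and Lemma 5(a) give $I\le\sigma^2/2+C\sigma^3/\sqrt N=\sigma^2/2+o(1)$. The second bound of Lemma 2 gives
$$\log\Psi(\phi)\le-\tfrac12(\sigma-\ell-\varepsilon)_+^2\le-\tfrac12(\sigma-\ell)^2+\varepsilon\sigma.$$
So (16) holds uniformly on $\mathcal F_n$.

**Lower bound.** As in [8, 14], we use many well-separated scales. Suppose that, along a subsequence, level-$\alpha$ tests $\phi$ satisfy
$$\log\Psi(\phi)+I\le\ell\sigma-\ell^2/2-3\varepsilon\sigma\quad\text{on }\mathcal F_n. \tag{17}$$
Choose $m=\lfloor K/\lceil\ell^3\rceil\rfloor$ triples whose octaves increase in steps of at least $\ell^3$. Denote their statistics by $T^{(k)}$ and their values of $N$ by $N_1<\dots<N_m$. Put $N_0=0$.

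Split $T^{(k)}=T_k'+T_k''$, where $T_k''$ contains the terms with $j\le N_{k-1}$. The $T_k'$ use disjoint sets of coordinates, so they are independent. By Lemma 5(a), for large $n$,
$$\operatorname{Var}_0T_k''\le CN_{k-1}/N_k\le C2^{-\ell^3}\le K^{-2}.$$
Hence $P_0(\max_k|T_k''|>\varepsilon/4)\to0$. By Lemma 6(c) and Chebyshev's inequality,
$$\sum_kP_0(T_k'>\ell-3\varepsilon/4)\ge m\big(1-\Phi(\ell-\varepsilon/2)-n^{-c}-16\varepsilon^{-2}K^{-2}\big).$$
The right side equals $e^{\varepsilon\ell/2+o(\ell)}$ and tends to infinity. By independence of the $T_k'$,
$$P_0\big(\max_kT^{(k)}\le\ell-\varepsilon\big)\to0. \tag{18}$$

Now apply (11) to each chosen triple, with $t=\ell-\varepsilon$ and $\Delta=\varepsilon\sigma$. Lemma 5(a) and $\sigma\ge1$ give $(s_1+\sqrt{s_1})/\sigma\le CN^{-1/4}$. By (17) and $\sigma\ge\ell$,
$$\sum_kE_0\big[(1-\phi)\mathbf 1\{T^{(k)}>\ell-\varepsilon\}\big]\le K\big(e^{-\ell^2/2-\varepsilon\ell}+C\varepsilon^{-1}n^{-c}\big)\to0.$$
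Together with (18), this gives $E_0(1-\phi)\to0$, contradicting $E_0\phi\le\alpha$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

**Proof of Corollary 2.** Sufficiency follows from Theorems 1(a) and 2, since $\sigma\asymp d_n$.

For necessity, suppose $d_n^2\le C\log\log n$ along a subsequence. Put $\ell_n=cd_n$, with $c$ so small that $\ell_n\le\sigma$ on the family (6) and $e^{\ell_n^2/2}\le\sqrt{\log n}$. The family has order $\log n$ octaves, so we can select a subfamily with exactly $\lfloor e^{\ell_n^2/2}\rfloor$ of them.

Apply Theorem 4 along the subsequence. For any level-$\alpha$ tests, some member of the subfamily satisfies
$$\log\Psi+I\ge\ell_n\sigma/2-o(\sigma)\ge c'I,$$
with a constant $c'>0$. Since $\log\pi\sim-I$ uniformly, $\log\Psi\sim\log\pi$ cannot hold uniformly. ∎
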